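\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\title{The Complexity of Modal Fragments:\\
A Dichotomy Holds Exactly for the Tabular Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof.}\quad}{\hfill$\Box$\medskip}
\newcommand{\m}[1]{\mathit{#1}}
\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\calF}{{\cal F}}
\newcommand{\calL}{{\cal L}}
\newcommand{\nx}{\bigcirc}

\begin{document}
\maketitle

\begin{abstract}
Restricting a modal language often makes satisfiability easier, and the known
classifications of such restrictions end in short lists of familiar complexity
classes. We determine for which logics such a classification exists when a
fragment may be given by any finite grammar. For the logic of a finite frame,
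satisfiability of finite sets of formulas is in P or NP-complete in every
fragment, and an algorithm tells which. The same holds for every finite-valued
logic. For every other consistent normal modal logic, every problem in NP is
polynomial-time equivalent to the satisfiability problem of some fragment. Thus,
unless P $=$ NP, a modal logic has a dichotomy theorem if and only if it is
tabular. In the last section we show that for K, finite sets of freely nested
operators containing $\wedge$ already give every problem in PSPACE.
\end{abstract}

\section{Introduction}

Satisfiability for the basic modal logic K is PSPACE-complete~\cite{lad77}. Many
applications use only part of the language, however, and a smaller language may
have an easier problem. One would like a table that gives, for every restriction
of the language, the complexity that remains.

Several such tables exist. In propositional logic, Lewis~\cite{lewis} treated all
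finite sets of connectives, and Schaefer~\cite{schaefer} treated conjunctions of
constraints of prescribed shapes. In both cases every problem is in P or
NP-complete. Donini et al.~\cite{dlnn} made a table for description logics.
Hemaspaandra~\cite{hem} studied \emph{poor man's logic}, whose formulas are built
from literals with $\wedge$, $\Box$, and $\Diamond$. She found frame classes on
which it is in P, NP-complete, coNP-complete, and PSPACE-complete. She also showed
that these are the only outcomes for K when one picks any subset of eight standard
operators. Hemaspaandra, Schnoor, and Schnoor~\cite{hss} extended this
classification to arbitrary Boolean connectives alongside $\Box$ and $\Diamond$.

The recent survey~\cite{survey} calls such fragments \emph{simple}. It contrasts
them with fragments whose connectives are defined by arbitrary modal formulas, a
setting that goes back to Kuznetsov and Ra\c{t}\u{a}. Still other restrictions,
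such as modal Horn clauses~\cite{chenlin}, limit the way in which operators are
nested, and are described by a grammar.

In this paper we let both the grammar and the logic vary, and we ask when a table
of the familiar kind exists. Recall that a logic is \emph{tabular} if it is the
logic of one finite frame. We will prove the following.
\begin{enumerate}
\item In a tabular logic, the satisfiability problem of every fragment is in P or
NP-complete, and it is decidable which (Theorem~\ref{finite}). This includes poor
man's logic on every finite frame. It follows from a dichotomy for all
finite-valued logics (Theorem~\ref{valued}).
\item In every other consistent normal modal logic, every problem in NP is
equivalent to the satisfiability problem of some fragment (Theorem~\ref{main}).
So, if P $\neq$ NP, there are fragments of intermediate complexity, and
tractability is undecidable. This applies to K, KD, S4, S5, GL, and the logic of
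linear frames alike.
\item In K, every problem in PSPACE is equivalent to the satisfiability problem
for a finite set of operators that contains $\wedge$ (Theorem~\ref{K}). So the
classifications of~\cite{hem,hss} have no extension to operators defined by modal
formulas, unless P $=$ PSPACE.
\end{enumerate}

The first result uses the dichotomy theorem for constraint satisfaction problems
(CSPs) of Bulatov~\cite{bulatov} and Zhuk~\cite{zhuk}, and contains it as a special
case. Systems of equations over a finite algebra translate directly into
CSPs~\cite{lz}, because an equation can give a name to a subterm. A fragment need
not be able to do that. The same obstacle arises for equations with constant
right-hand sides and for related circuit problems, which have been studied for
semigroups~\cite{ktt} and for congruence modular varieties~\cite{ik}. Constraints
specified by word automata~\cite{aut} are another close relative. We get around the
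obstacle by letting subterms take \emph{sets} of values. Power set templates go
back to Feder and Vardi~\cite{fv}; the point here is that cyclic polymorphisms can
be carried over to them.

The other two results follow the general plan of the non-dichotomy theorems
of~\cite{fv} (see also~\cite{bg}): encode a computation in the input, and make all
other inputs easy. The work lies in getting a fixed fragment to recognize the other
inputs, in an arbitrary non-tabular logic or without help from a grammar.

\section{Definitions}

\subsection*{Formulas, Frames, and Logics}
Modal formulas are built from variables, $\m{true}$, and $\m{false}$ with the
Boolean connectives, $\Box$, and $\Diamond$. They are interpreted as usual in models
based on frames $(W,R)$. We write $R^d(w)$ for the set of worlds reachable from $w$
in exactly $d$ steps.

A finite set of formulas is \emph{satisfiable} with respect to a class of frames
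$\calF$ if its members are true together at some world of some model based on a
frame in $\calF$. It is satisfiable in a normal modal logic $L$ if it is
$L$-consistent. The two notions agree when $L$ is the logic of $\calF$.

\subsection*{Fragments}
An \emph{operator} is a modal formula $\theta(x_1,\dots,x_k)$, $k\geq 0$, in which
the variables $x_1,\dots,x_k$ serve as placeholders. A \emph{fragment} $G$ consists
of
\begin{itemize}
\item a finite set of \emph{sorts}, including two distinct sorts $\m{var}$ and
$\m{form}$,
\item a finite set of \emph{reserved} variables, and
\item a finite set of \emph{rules} $s\to\theta(s_1,\dots,s_k)$, where
$s,s_1,\dots,s_k$ are sorts, $s\neq\m{var}$, and $\theta$ is an operator whose
variables are placeholders or reserved.
\end{itemize}
The \emph{terms} of sort $\m{var}$ are the unreserved variables. A rule as above
makes a term of sort $s$ out of terms of sorts $s_1,\dots,s_k$. A term denotes a
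modal formula by substitution. As is customary for defined
connectives~\cite{lewis,hss}, each application of a rule counts as one symbol of
the input.

$\SAT(G,\calF)$ is the problem of deciding whether a given finite set of terms of
sort $\m{form}$ is satisfiable with respect to $\calF$, and $\SAT(G,L)$ is defined
in the same way. If the fragment is closed under $\wedge$, as poor man's logic is,
it makes no difference whether the input is a set or a single term.

A finite set $S$ of operators without reserved variables gives the fragment
$\calL(S)$, in which the operators of $S$ are applied freely, starting from the
variables. Poor man's logic is the fragment that applies $\wedge$, $\Box$, and
$\Diamond$ freely, and applies $\neg$ to the sort $\m{var}$ only.

\subsection*{Equivalence of Problems}
We say that a problem $B$ \emph{realizes} a problem $A$ if
\begin{itemize}
\item $A$ is polynomial-time many-one reducible to $B$, and
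\item some polynomial-time algorithm, given an instance of $B$, either correctly
rejects it, or outputs a list of strings such that the instance is in $B$ if and
only if all strings on the list are in $A$.
\end{itemize}
In that case $A$ and $B$ are polynomial-time Turing equivalent, and $B$ is in NP if
$A$ is.

\section{Fragments of Tabular Logics}

For a finite set $\Gamma$ of relations on a finite set $U$, $\CSP(\Gamma)$ asks
whether a conjunction of constraints from $\Gamma$ has a solution. An operation
$c:U^\ell\to U$ \emph{preserves} a relation if applying $c$ coordinatewise to
$\ell$ tuples of the relation gives a tuple of the relation. It is \emph{cyclic} if
$\ell\geq2$ and $c(a_1,\dots,a_\ell)=c(a_2,\dots,a_\ell,a_1)$ for all arguments.

\begin{theorem}[\cite{bulatov,zhuk,bjk,bk}]\label{csp}
If some cyclic operation preserves all relations of $\Gamma$, then $\CSP(\Gamma)$
is in P. If $\ell>|U|$ is prime and no cyclic operation of arity $\ell$ preserves
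all relations of $\Gamma$, then $\CSP(\Gamma)$ is NP-complete.
\end{theorem}

The theorem is often stated for cores and idempotent operations. The form above
follows by retracting onto the core; see~\cite{bkw}.

It is tempting to introduce a CSP variable for every subterm, and to use the graphs
of the operators as constraints. But this can turn an easy problem into a hard one.
Propositional formulas built from $\wedge$, $\vee$, and constants are easy to test
for satisfiability, while the graphs of these operations give an NP-complete CSP.
We need a translation that loses nothing.

It is convenient to forget about frames for a moment. Fix a fragment $G$, a finite
set $V$ of truth values, and a set $D\subseteq V$ of designated values. For each
rule $s\to\theta(s_1,\dots,s_k)$, fix an operation $V^k\to V$, which we also call
$\theta$. Let $\SAT(G,V,D)$ ask whether some assignment of values to the unreserved
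variables gives every term in a given finite set of terms of sort $\m{form}$ a
value in $D$.

Let $\ell$ be the least prime greater than $|V|$. For $c:V^\ell\to V$, let the sets
$\Lambda_s\subseteq V^{\ell+1}$, one for each sort, be the least sets such that
\[
\Lambda_{\m{var}}=\{(a_1,\dots,a_\ell,c(a_1,\dots,a_\ell)) : a_1,\dots,a_\ell\in V\}
\]
and each rule $s\to\theta(s_1,\dots,s_k)$, applied coordinatewise, maps
$\Lambda_{s_1}\times\dots\times\Lambda_{s_k}$ into $\Lambda_s$. Call $c$
\emph{safe} if $(a_1,\dots,a_\ell,b)\in\Lambda_{\m{form}}$ and
$a_1,\dots,a_\ell\in D$ together imply $b\in D$. Safety is clearly decidable.

\begin{theorem}\label{valued}
If some cyclic $c:V^\ell\to V$ is safe, then $\SAT(G,V,D)$ is in P. Otherwise it is
NP-complete.
\end{theorem}

\begin{proof}
Membership in NP is clear.

First suppose that no cyclic $c$ is safe. For each cyclic $c$, take a tuple of
$\Lambda_{\m{form}}$ that violates safety, and a derivation of this tuple. Put
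distinct variables at the leaves of sort $\m{var}$. We obtain a term
$t_c(y_1,\dots,y_n)$ and $\ell$ assignments that give $t_c$ a value in $D$, while
their coordinatewise image under $c$ does not. Here $n\geq1$, since a derivation
without variables gives a constant tuple. Thus $c$ does not preserve
\[
R_c=\{\bar a\in V^n : t_c(\bar a)\in D\}.
\]
There are only finitely many $c$, so the relations $R_c$ form a finite set
$\Gamma$. By Theorem~\ref{csp}, $\CSP(\Gamma)$ is NP-complete. It reduces to our
problem: replace each constraint $R_c(\bar y)$ by the term $t_c(\bar y)$.

Now suppose that $c$ is cyclic and safe. Let $U$ be the set of pairs $(s,X)$, where
$s$ is a sort and $X\subseteq V$. Let $\Gamma$ consist of the following relations
on $U$.
\begin{enumerate}
\item $\{(\m{var},X) : X\neq\emptyset\}$.
\item For each rule $s\to\theta(s_1,\dots,s_k)$, the set of all tuples
$((s_1,X_1),\dots,(s_k,X_k),(s,Z))$ such that
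$\theta(X_1\times\dots\times X_k)\subseteq Z$.
\item $\{(\m{form},X) : X\subseteq D\}$.
\end{enumerate}
Given a set of terms, introduce a CSP variable for each distinct subterm. Impose~(1)
on the variables, (2) on each application of a rule, and (3) on the given terms. A
satisfying assignment yields a solution in which all sets are singletons.
Conversely, given a solution, assign to each variable any element of its set. By
induction, the value of every subterm lies in its set, so all given terms have
values in $D$. This reduces our problem to $\CSP(\Gamma)$.

It remains to find a cyclic operation on $U$ that preserves $\Gamma$. Let
$\hat c((s,X^1),\dots,(s,X^\ell))=(s,Y)$, where
\[
Y=\{b : (a^1,\dots,a^\ell,b)\in\Lambda_s\text{ for some }
a^1\in X^1,\dots,a^\ell\in X^\ell\}.
\]
If the arguments do not all have the same sort, let $\hat c$ return a fixed element
of $U$. Rotation of the first $\ell$ coordinates maps $\Lambda_{\m{var}}$ onto
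itself and commutes with the rules. Hence it maps every $\Lambda_s$ onto itself,
and $\hat c$ is cyclic.

Relation~(1) is preserved because $\Lambda_{\m{var}}$ is the graph of a total
function. Relation~(3) is preserved because $c$ is safe. For~(2), suppose that
$\theta(X_1^i\times\dots\times X_k^i)\subseteq Z^i$ for $i=1,\dots,\ell$. For each
$j\leq k$, let $b_j$ belong to the set that $\hat c$ computes from
$X_j^1,\dots,X_j^\ell$, with witness $(a_j^1,\dots,a_j^\ell,b_j)\in\Lambda_{s_j}$.
Applying $\theta$ to the witnesses gives a tuple of $\Lambda_s$. For $i\leq\ell$
its $i$th entry lies in $Z^i$, and its last entry is $\theta(b_1,\dots,b_k)$. So
$\theta(b_1,\dots,b_k)$ belongs to the set that $\hat c$ computes from
$Z^1,\dots,Z^\ell$, as required. By Theorem~\ref{csp}, $\CSP(\Gamma)$ is in P.
\end{proof}

The algorithm works just as well when terms are given as circuits, so sharing of
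subterms never changes the verdict. It does matter that the input is a set of
terms. For a single term in a language without conjunction, there is evidence for
intermediate problems over finite algebras~\cite{ikk}.

We return to frames. Here we have to deal with the choice of a world, and a union
of hard problems can be easy.

\begin{theorem}\label{finite}
For every finite frame $F$ and every fragment $G$, $\SAT(G,\{F\})$ is in P or
NP-complete. There is an algorithm that, given $F$ and $G$, determines which case
applies.
\end{theorem}

\begin{proof}
Let $V$ be the set of all sets of worlds of $F$. A \emph{point} $z$ is a world $w$
together with a valuation of the reserved variables. Let $\SAT_z$ be the problem of
satisfiability at $w$ under a valuation that extends the given one. This is a
problem of the kind treated in Theorem~\ref{valued}, with $D=\{X\in V : w\in X\}$.
Our problem is the union of the finitely many problems $\SAT_z$. Write
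$z\preceq z'$ if $\SAT_z\subseteq\SAT_{z'}$.

Fix an unreserved variable $y_a$ for each $a\in V$. Up to equivalence on $F$, there
are only finitely many terms of each sort in these variables. We can compute
representatives by applying rules until nothing new appears. Let $\Phi_z$ be the set
of representatives of sort $\m{form}$ that are true at $z$ when each $y_a$ has the
value $a$. We claim that
\[
z\preceq z'\quad\text{if and only if}\quad\Phi_z\in\SAT_{z'}.
\]
The direction from left to right holds since $\Phi_z\in\SAT_z$. For the converse,
let $\Phi$ be satisfied at $z$ by an assignment $h$. Replace each unreserved
variable $y$ of $\Phi$ by $y_{h(y)}$. Every resulting term is equivalent to a member
of $\Phi_z$. So the resulting set is in $\SAT_{z'}$, and therefore so is $\Phi$. In
particular, $\preceq$ is computable.

Our problem is the union of the $\SAT_z$ for $\preceq$-maximal $z$. If these are all
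in P, we are done. Otherwise, by Theorem~\ref{valued}, $\SAT_z$ is NP-complete for
some maximal $z$. Given $\Phi$, rename its unreserved variables apart from the
$y_a$. If $\Phi\in\SAT_z$, then $\Phi\cup\Phi_z$ is satisfiable. If
$\Phi\cup\Phi_z$ is satisfiable at $z'$, then $z\preceq z'$. By maximality
$z'\preceq z$, and so $\Phi\in\SAT_z$. Hence our problem is NP-complete. All the
case distinctions are effective.
\end{proof}

Could the appeal to Theorem~\ref{csp} have been avoided? Consider a path with $k$
worlds. Only its first world satisfies $\Diamond^{k-1}\m{true}$, and there the
formulas $y,\Diamond y,\dots,\Diamond^{k-1}y$ are $k$ independent bits. So every
relation on $\{0,1\}^k$ is expressed by an operator with arguments of sort
$\m{var}$. Every CSP over a finite domain is therefore one of the problems in
Theorem~\ref{finite}.

For particular fragments the criterion can be much simpler. Here is an example.

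\begin{theorem}\label{poor}
On every finite frame, poor man's satisfiability is in P or NP-complete. If every
world has a successor, it is in P when $|R^d(w)|\leq2$ for all $w$ and $d$, and it
is NP-complete otherwise.
\end{theorem}

\begin{proof}
The first statement is a case of Theorem~\ref{finite}.

Suppose that $k=\max_w|R^d(w)|\geq3$ for some $d$. We use the reduction
of~\cite[Theorem~3.2]{hem} at depth $d$. Given a graph without isolated vertices,
give one end of each edge $e$ the literal $p_e$ and the other end the literal
$\neg p_e$. Let $\psi_i$ be the conjunction of the literals of vertex $i$. A set of
$\psi_i$s can hold at one world exactly if its vertices are independent. So
$\bigwedge_i\Diamond^d\psi_i$ is satisfiable if and only if the graph is
$k$-colorable.

Now suppose that every $R^d(w)$ has one or two elements. For each world $w$, we
express satisfiability of $\phi$ at $w$ in 2CNF. Take a Boolean variable $[p,v]$ for
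each variable $p$ and world $v$. Take another one, $\langle\psi,v\rangle$, for each
occurrence of a subformula $\psi$ under $d$ modal operators and each $v\in R^d(w)$.
Require $\langle\phi,w\rangle$, and add the following clauses.
\begin{itemize}
\item $\langle p,v\rangle$ implies $[p,v]$, and $\langle\neg p,v\rangle$ implies
$\neg[p,v]$.
\item A conjunction at $v$ implies each of its conjuncts at $v$.
\item $\langle\Box\psi,v\rangle$ implies $\langle\psi,v'\rangle$ for each successor
$v'$ of $v$. The same goes for $\langle\Diamond\psi,v\rangle$ if $v$ has just one
successor.
\item For $\langle\Diamond\psi,v\rangle$ where $v$ has two successors $v'$ and
$v''$, add the unconditional clause
$\langle\psi,v'\rangle\vee\langle\psi,v''\rangle$.
\end{itemize}
A solution clearly gives a model. Conversely, suppose that $\phi$ is true at $w$.
Since there are no dead ends, every subformula occurrence at depth $d$ is true
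somewhere in $R^d(w)$. In the last item $\{v',v''\}$ is all of $R^{d+1}(w)$. So the
actual truth values satisfy all the clauses.
\end{proof}

\section{Fragments of Non-Tabular Logics}

It is easy to design a fragment that expresses a given problem. The difficulty is
that the fragment will contain many unintended terms, and these must not be any
harder than the intended ones. A non-tabular logic has long paths or worlds with
many successors. We will show that either resource is enough to keep the unintended
terms under control.

Both constructions start from the same normal form for NP. A \emph{queue system}
consists of finite sets $Q$ and $\Sigma$, a state $q_0\in Q$, and a relation
$\Delta\subseteq Q\times\Sigma\times Q\times\Sigma$. For a word $u\in\Sigma^N$ and
$M\geq1$, the pair $(u,M)$ is \emph{feasible} if there are states $q_1,\dots,q_M$
and symbols $a_1,\dots,a_{N+M}$ such that $a_1\cdots a_N=u$ and
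\[
(q_{i-1},a_i,q_i,a_{N+i})\in\Delta\qquad\text{for }i=1,\dots,M.
\]
We always write $M$ in unary.

\begin{lemma}\label{queue}
For every $A\in\mathrm{NP}$ there are a queue system and a prefix-free regular set
$I\subseteq\Sigma^+$ such that feasibility of pairs $(u,M)$ with $u\in I$ realizes
$A$.
\end{lemma}

\begin{proof}
Take a nondeterministic polynomial-time machine for $A$ with a single one-way
infinite tape. By the usual clocking, we may assume two things. On input $x$, the
machine begins with a deterministic phase in which it visits every cell that it
will ever use. And all its computations on $x$ have the same length $T(x)$, which is
computable in polynomial time.

Let $\Sigma$ be the alphabet of configurations together with an end marker
$\dashv$. Let $I$ consist of the initial configurations, padded with any number of
blanks and followed by $\dashv$. Let $\Delta$ be a nondeterministic letter-to-letter
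transducer that, starting in $q_0$, rewrites $C{\dashv}$ to $C'{\dashv}$ and returns
to $q_0$. Here $C'$ is a successor configuration of $C$. If $C$ is halting, or if
the head would run into $\dashv$, then $C'=C$. The one exception is that, when $C$
is rejecting, the transducer copies $C$ but has no transition on the final $\dashv$.

Let $u\in I$ have input $x$ and length $N$. Each round of $N$ steps of the queue
system simulates one step of the machine. If the tape is too short, the computation
freezes in its deterministic phase, and $(u,M)$ is feasible for all $M$. We can
detect this in polynomial time. Otherwise, $(u,M)$ is feasible if and only if
$M<(T(x)+1)N$ or $x\in A$. This gives both reductions.
\end{proof}

We first consider long paths. The idea is to use a single subterm for all the links
between positions $i$ and $N+i$, so that no term can contain links of different
lengths.

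\begin{theorem}\label{paths}
Let $\calF$ be a class of frames in which every world has at most $k$ successors.
Suppose that these frames contain arbitrarily long paths without repeated worlds.
Then for every $A\in\mathrm{NP}$ there is a fragment $G$ such that $\SAT(G,\calF)$
realizes $A$.
\end{theorem}

\begin{proof}
We start by defining a next-step operator. Reserve variables $c_j$ and $d_j$ for
$1\leq j\leq2k$, and let
\[
\nx x\;=\;\bigvee_j(d_j\wedge\Diamond c_j)\;\wedge\;
\bigwedge_j\bigl(d_j\to\Box(c_j\to x)\bigr).
\]
Write $v\leadsto v'$ if $vRv'$ and, for some $j$, $d_j$ holds at $v$ and $c_j$ holds
at $v'$. Then $\nx x$ says that there is a $\leadsto$-successor and that all
$\leadsto$-successors satisfy $x$. Call a formula \emph{linear} if it is built with
$\wedge$, $\vee$, and $\nx$ from propositional formulas that do not mention the
$c_j$ and $d_j$.

We claim that a finite set of linear formulas is satisfiable with respect to
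$\calF$ if and only if it holds at position $0$ of some infinite sequence of
valuations, with $\nx$ read as ``at the next position.''

Given a model, follow a maximal $\leadsto$-path from the world in question. Record
the valuations along it, and extend the sequence arbitrarily if it is finite. By
induction, a linear formula that is true at the $i$th world of the path holds at
position $i$.

Conversely, let $n$ bound the nesting of $\nx$, and take a path $w_0,\dots,w_n$ of
distinct worlds in a frame of $\calF$. Form an undirected graph on these worlds by
joining $w_{i+1}$ to every other successor of $w_i$ that lies on the path. Each
vertex is responsible for fewer than $k$ edges. So every subgraph has a vertex of
degree less than $2k$, and the graph has a proper coloring with $2k$ colors. Make
$c_j$ true exactly at the path worlds of color $j$. Make $d_j$ true at $w_i$ exactly
if $w_{i+1}$ has color $j$. Then $w_{i+1}$ is the only $\leadsto$-successor of $w_i$,
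and we can copy the first $n+1$ valuations onto the path. This proves the claim.

Now take the queue system of Lemma~\ref{queue}, with $\Sigma=\{1,\dots,h-1\}$. We
divide the positions into blocks of length $h$. Reserve variables $\m{first}$,
$\m{read}$, and $\m{mark}$, and enough further variables to have mutually exclusive,
satisfiable propositional formulas $\m{state}_q$ for $q\in Q$. The symbol of a block
is given by the offset of its mark:
\[
\m{sym}_a=\nx^a\m{mark}\wedge\bigwedge_{b\in\Sigma,\ b\neq a}\nx^b\neg\m{mark}.
\]
For words over $\Sigma$, define $\m{link}_\varepsilon=\m{mark}$ and
\[
\m{link}_{au}=\bigl(\neg\m{read}\vee(\m{sym}_a\wedge\nx^h\m{read})\bigr)
\wedge\nx^h\m{link}_u .
\]
The formula $\m{link}_u$ always demands a mark $h|u|$ positions ahead. Where
$\m{read}$ holds, it also says that the next $|u|$ blocks spell $u$. Let
\begin{align*}
\m{step}(x)&=\bigl(\neg\m{first}\vee(\m{read}\wedge x)\bigr)\wedge
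\bigvee_{(q,a,q',b)\in\Delta}
\bigl(\m{state}_q\wedge\m{sym}_a\wedge\nx^h\m{state}_{q'}\wedge\nx^bx\bigr),\\
\m{rep}(x)&=x\wedge\nx^hx,\\
\phi_{u,M}&=\m{first}\wedge\m{state}_{q_0}\wedge
\m{rep}^{M-1}(\m{step}(\m{link}_u)).
\end{align*}
There is a fragment $G$ whose terms of sort $\m{form}$ are exactly the $\phi_{u,M}$
with $u\in I$ and $M\geq1$. It uses one sort for each state of an automaton for $I$,
and one sort for iterating $\m{rep}$. The term $\phi_{u,M}$ has size $\Theta(|u|+M)$
and denotes a linear formula.

Suppose that $\phi_{u,M}$ holds at position $0$, and let $N=|u|$. Then
$\m{step}(\m{link}_u)$ holds at the start of each of the first $M$ blocks, and the
first $N$ blocks spell $u$. For $i\leq M$, block $i$ supplies a transition
$(q_{i-1},a_i,q_i,b_i)$, where $a_i$ is its symbol, and block $N+i$ has a mark at
offset $b_i$. So if $N+i\leq M$, then $a_{N+i}=b_i$. The word $ub_1\cdots b_M$
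therefore shows that $(u,M)$ is feasible.

Conversely, suppose that $(u,M)$ is feasible. Give block $i$ the symbol $a_i$ for
$i\leq N+M$, and the state $q_{i-1}$ for $i\leq M+1$. Make $\m{read}$ true exactly
at the starts of blocks, make $\m{mark}$ true there as well, and make $\m{first}$
true at position $0$ only. This sequence satisfies $\phi_{u,M'}$ for every
$M'\leq M$.

Finally, consider a nonempty set of terms. If it involves two different words $u$,
it is unsatisfiable, since $I$ is prefix-free. Otherwise it is satisfiable if and
only if $(u,M)$ is feasible for the largest $M$ that occurs. Lemma~\ref{queue}
completes the proof.
\end{proof}

This construction is of no use for S5, where finitely many variables give only
finitely many inequivalent formulas. There we have to store the computation in
unreserved variables, and a term may arrange these in any way it likes. We will use
successor worlds to inspect the arrangement. A term that repeats a variable where it
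should not will be unsatisfiable. A term that fails to repeat a variable where it
should will be satisfiable for a trivial reason.

For a sequence of variables, define
\[
\m{nand}(\varepsilon;x)=x,\qquad
\m{nand}(y_1\cdots y_n;x)=\neg\bigl(y_1\wedge\m{nand}(y_2\cdots y_n;x)\bigr).
\]

\begin{lemma}\label{nand}
Let $\bar y$ and $\bar z$ be sequences of variables, each without repetitions. If
$\m{nand}(\bar y;\m{true})$ and $\m{nand}(\bar z;\m{true})$ are equivalent, then
$\bar y=\bar z$.
\end{lemma}

\begin{proof}
Let $\bar y=y_1\cdots y_n$ with $n\geq1$. Setting $y_1$ to false makes the formula
true. Setting all the other variables to false makes it equivalent to $\neg y_1$. So
the formula is not constant, and $y_1$ is the only variable whose falsity makes it
constant. Hence $\bar z$ also starts with $y_1$. Set $y_1$ to true and use induction.
\end{proof}

\begin{theorem}\label{branching}
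Let $\calF$ be a class of frames in which there is no finite bound on the number of
successors of a world. Then for every $A\in\mathrm{NP}$ there is a fragment $G$ such
that $\SAT(G,\calF)$ realizes $A$.
\end{theorem}

\begin{proof}
Take the queue system of Lemma~\ref{queue}, and code states and symbols by bit
strings of a fixed length. A \emph{cell} is a tuple of unreserved variables of that
length. We use two channels, channel~1 for states and channel~2 for symbols. An
\emph{item} reads some variables, writes some variables, and has a propositional
constraint. There are the following kinds of items, where $\alpha,\alpha',\beta,
\beta'$ are cells and $y$ is a variable.
\begin{center}
\begin{tabular}{llll}
item & reads & writes & constraint\\ \hline
$\m{start}$ & & $\alpha$ on 1 & $\alpha$ codes $q_0$\\
$\m{load}_a$ & & $\beta$ on 2 & $\beta$ codes $a$\\
$\m{step}$ & $\alpha$ on 1, $\beta$ on 2 & $\alpha'$ on 1, $\beta'$ on 2 &
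$(\alpha,\beta,\alpha',\beta')$ codes a tuple of $\Delta$\\
$\m{drop}_1$ & $\alpha$ on 1 & & none\\
$\m{drop}_2$ & $\beta$ on 2 & & none\\
$\m{copy}_i$ & $y$ on $i$ & $y$ on $i$ & none
\end{tabular}
\end{center}
A \emph{schedule} for $(u,M)$, where $u=a_1\cdots a_N\in I$ and $M\geq1$, is a list
of items of the kinds
\[
\m{start},\ \m{load}_{a_1},\dots,\m{load}_{a_N},\ M\text{ times }\m{step},\
\m{drop}_1,\ \text{any number of times }\m{drop}_2,
\]
with arbitrary variables. A \emph{checklist} is any list of $\m{copy}$ items.

A list $t$ has six \emph{views}. The sequence $\m{In}(t)$ consists of all the
variables that $t$ reads, in order, and $\m{Out}(t)$ consists of all those that it
writes. The \emph{channel views} $\m{In}_i(t)$ and $\m{Out}_i(t)$, $i=1,2$, are the
subsequences that belong to channel $i$.

Choose mutually exclusive, satisfiable conjunctions of reserved literals, called
\emph{modes}. They are $\m{root}$, $\m{run}$, $\m{zero}_E$ for
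$E\in\{\m{In},\m{Out}\}$, and $\m{cmp}_E$ for each channel view $E$. We turn lists
into terms. The empty list is $\m{true}$. Prefixing an item $J$ to a list $x$ is the
operator that takes the conjunction of the following formulas. In each line,
$y_1\cdots y_n$ stands for $E(J)$.
\begin{enumerate}
\item $\m{run}\to(\text{the constraint of }J)\wedge x$.
\item $\m{cmp}_E\to\m{nand}(y_1\cdots y_n;x)$, for each channel view $E$.
\item $\m{zero}_E\to\neg y_1\wedge\dots\wedge\neg y_n\wedge x$, for
$E\in\{\m{In},\m{Out}\}$.
\item $\m{root}\to x\wedge\bigwedge_{j=1}^n\Diamond(\m{zero}_E\wedge y_j\wedge
\neg y_{j+1}\wedge\dots\wedge\neg y_n\wedge x)$, for $E\in\{\m{In},\m{Out}\}$.
\end{enumerate}
By induction, a list $t$ has the following meaning. In mode $\m{run}$ it is the
conjunction of its constraints. In mode $\m{cmp}_E$ it is $\m{nand}(E(t);\m{true})$.
In mode $\m{zero}_E$ it says that all variables of $E(t)$ are false. In mode
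$\m{root}$ it makes one \emph{demand} for each position in $E(t)$,
$E\in\{\m{In},\m{Out}\}$. The demand asks for a successor in mode $\m{zero}_E$ where
the variable at this position is true and all later variables of $E(t)$ are false.

The terms of sort $\m{form}$ are
\[
\phi_{t,t'}=\m{root}\wedge t\wedge t'\wedge\Bigl(\Diamond(\m{run}\wedge t)\vee
\bigvee_{E\text{ a channel view}}
\Diamond\bigl(\m{cmp}_E\wedge(t\leftrightarrow\neg t')\bigr)\Bigr),
\]
where $t$ is a schedule and $t'$ is a checklist. The sequences of kinds that occur in
schedules form a regular language, so this is a fragment $G$.

In every model, $\phi_{t,t'}$ is equivalent to a formula
$\m{root}\wedge\bigwedge_i\Diamond\xi_i\wedge\bigvee_j\Diamond\eta_j$ with
propositional $\xi_i$ and $\eta_j$. Say that the term \emph{passes} if every $\xi_i$
and some $\eta_j$ is satisfiable. If a set of terms is satisfiable in any frame at
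all, then all its members pass. Conversely, suppose that they all pass. Take a world
with sufficiently many successors other than itself. Make $\m{root}$ true there, and
use a separate successor for each diamond that is needed. This satisfies the set
with respect to $\calF$.

It remains to decide whether $\phi_{t,t'}$ passes, where $t$ is a schedule for
$(u,M)$. There are three cases, which can be told apart in polynomial time.
\begin{enumerate}
\item One of $\m{In}(t)$, $\m{Out}(t)$, $\m{In}(t')$, $\m{Out}(t')$ has a
repetition. Then some demand is unsatisfiable, and the term does not pass. In the
other two cases, all demands are satisfiable.
\item There are no repetitions, and $E(t)\neq E(t')$ for some channel view $E$. By
Lemma~\ref{nand}, the disjunct for $E$ is satisfiable, and the term passes.
\item There are no repetitions, and $E(t)=E(t')$ for all channel views $E$. Then only
the disjunct $\m{run}\wedge t$ can be satisfiable. Moreover,
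\[
\m{In}_i(t)=\m{In}_i(t')=\m{Out}_i(t')=\m{Out}_i(t)\qquad(i=1,2).
\]
So all variables written by $t$ are distinct, and on each channel the $j$th cell read
is the $j$th cell written. The constraints of $t$ are then exactly the conditions in
the definition of feasibility. The term passes if and only if $(u,M)$ is feasible.
\end{enumerate}
For every $(u,M)$ with $u\in I$, we can build a term of the third kind in polynomial
time. Lemma~\ref{queue} now gives both reductions.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $L$ be a consistent normal modal logic.
\begin{enumerate}
\item If $L$ is tabular, then $\SAT(G,L)$ is in P or NP-complete for every fragment
$G$.
\item If $L$ is not tabular, then every problem in NP is realized by $\SAT(G,L)$ for
some fragment $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part~(1) is Theorem~\ref{finite}. For part~(2), consider the canonical model of $L$.

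Suppose that all its worlds have at most $k$ successors. Then $L$ contains the axiom
$\m{alt}_k$ that expresses this bound on frames. Bellissima~\cite{bel} showed that
every normal logic containing some $\m{alt}_k$ is Kripke complete. So $L$ is the
logic of a class $\calF$ of frames with at most $k$ successors per world. If the
paths without repeated worlds had bounded length, $\calF$ would have only finitely
many point-generated subframes up to isomorphism, all of them finite. Then $L$ would
be the logic of their disjoint union, and thus tabular. So Theorem~\ref{paths}
applies.

Otherwise, use the fragment of Theorem~\ref{branching}. A set with a member that does
not pass is unsatisfiable in K, and hence in $L$. To satisfy a set whose members all
pass, we had to prescribe the valuation at finitely many worlds only. Distinct worlds
of the canonical model are separated by formulas, so some substitution produces the
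prescribed valuation at these worlds. A substitution instance of the set is therefore
$L$-consistent, and so is the set itself.
\end{proof}

\begin{corollary}\label{iff}
Suppose that $\mathrm{P}\neq\mathrm{NP}$. For a consistent normal modal logic $L$,
the following are equivalent.
\begin{enumerate}
\item $L$ is tabular.
\item For every fragment $G$, $\SAT(G,L)$ is in P or NP-hard.
\item It is decidable, given $G$, whether $\SAT(G,L)$ is in P.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{finite}, (1) implies (2) and (3). Suppose that $L$ is not tabular.
By Ladner~\cite{lad75}, some problem in NP is neither in P nor NP-hard under Turing
reductions. A fragment that realizes it refutes~(2).

For a Turing machine $Z$, let $A_Z$ be the set of satisfiable propositional formulas
$x$ such that $Z$ halts on the empty input within $|x|$ steps. This set is empty if
$Z$ does not halt, and NP-complete if it does. Our constructions compute a fragment
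that realizes $A_Z$ from $Z$. This refutes~(3).
\end{proof}

\section{Sets of Operators for K}

The fragments of the previous section rely on sorts and on reserved variables, and
one might suspect that these are to blame. In this section we show that for K they
are not. We return to the setting of~\cite[Section~6]{hem}, where a fragment is just
a finite set of operators. Satisfiability in K is in PSPACE for every such set, since
Ladner's algorithm~\cite{lad77} needs only space polynomial in the number of distinct
subformulas. It turns out that nothing more can be said in general.

\begin{theorem}\label{K}
For every $A\in\mathrm{PSPACE}$ there is a finite set $S$ of operators, with
$\wedge\in S$, such that $\SAT(\calL(S),\mathrm{K})$ realizes $A$.
\end{theorem}

\begin{proof}
A term will describe a set of words. If these words form computation tables of a
reduction from $A$ to quantified Boolean formulas, then the term will express the
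resulting formulas. If they do not, the term will be satisfiable in a model that
exhibits the flaw.

\medskip\noindent{\em A game.}
A \emph{pattern} is a finite sequence $(C_1,\dots,C_N)$ of subsets of $\{0,1\}^2$. A
finite set of patterns defines a game between Eve and Adam. In round $i$, Eve chooses
a bit $e_i$, and then Adam chooses a bit $a_i$. Adam wins if, for some pattern in the
set, $(e_i,a_i)\in C_i$ for all $i\leq N$. The game does not change if we append
entries $\{0,1\}^2$ to a pattern, or add a pattern with an empty entry.

From a string $x$ we can compute, in polynomial time, a quantified Boolean formula
$\exists e_1\forall a_1\cdots\exists e_n\forall a_n\,\psi$, with $\psi$ in CNF, that
is true if and only if $x\in A$. Let $\hat x$ be $x$ with every bit doubled, followed
by $01$. To each clause of $\psi$ we assign a pattern of length $|\hat x|+n$. Its
first $|\hat x|$ entries say that Adam's bits spell $\hat x$. Entry $|\hat x|+j$
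consists of the values of $(e_j,a_j)$ that make no literal of the clause true. We
call these the patterns of $x$.

For a finite set $B$ of strings, Eve wins the game on the patterns of all $x\in B$ if
and only if $B\subseteq A$. Indeed, Adam can spell any one of the $\hat x$, but only
one, since the code is prefix-free. What follows is the evaluation game for the
formula of $x$.

\medskip\noindent{\em Computation tables.}
Take a deterministic polynomial-time machine with one tape that has several tracks.
The input track is read-only and holds $\hat x$. The cells of the display track hold
subsets of $\{0,1\}^2$, initially $\{0,1\}^2$. The machine writes the patterns of $x$
on the display track one after the other, each followed by entries $\{0,1\}^2$. It is
in a special state $\m{show}$ exactly once for each pattern, at a moment when that
pattern is on display, and at no other time.

A \emph{row} is a configuration on some number $N$ of cells, whose input track holds
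some $\hat x$ followed by blanks, together with an extra track that carries exactly
one token. Let $\Gamma$ be the alphabet of rows. We define a partial function
$\m{next}$ on rows of each length $N$.
\begin{itemize}
\item If the token is not in cell $N$, it moves one cell to the right, and the
machine makes a step unless it has halted. If the head would leave the $N$ cells,
$\m{next}$ is undefined.
\item If the token is in cell $N$ and the machine has halted, the result is the
initial configuration for the same input, with the token in cell~1. If the machine
has not halted, $\m{next}$ is undefined.
\end{itemize}
The graph of $\m{next}$ is a regular language over $\Gamma\times\Gamma$. Every cycle
of $\m{next}$ passes through an initial configuration, and so it is a complete
computation on some input $x$. For each $x$, such a cycle can be computed in
polynomial time.

For $\gamma\in\Gamma$, let $C(\gamma)=\emptyset$ if $\gamma$ carries the head in a
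state other than $\m{show}$. Otherwise let $C(\gamma)$ be the display entry of
$\gamma$. Applied letter by letter, $C$ turns each row into a pattern. Up to the
harmless changes mentioned above, a cycle with input $x$ yields exactly the patterns
of $x$.

\medskip\noindent{\em Labels.}
Let $\Omega=\Gamma\cup(\Gamma\times\Gamma)$. Take a complete deterministic automaton
over $\Omega$ with transition function $\delta$ and two start states $d_1$ and $d_2$.
From $d_1$ it accepts $\Gamma^*$, and from $d_2$ it accepts the graph of $\m{next}$.
We use three disjoint kinds of \emph{labels}: the states of this automaton, the
\emph{game labels} $(e,a)\in\{0,1\}^2$, and the \emph{copy labels} $[i,\gamma]$ with
$i\in\{1,2\}$ and $\gamma\in\Gamma\cup\{\m{end}\}$.

As in~\cite{halpern,hem}, we encode labels in the frame. Number them $1,\dots,r$. Let
$\mu_0=\Box\m{false}$ and $\mu_{j+1}=\Diamond\m{true}\wedge\Box\mu_j$, so that
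$\mu_j$ says that all maximal paths have length exactly $j$. For a label $l$, let
\[
\lambda_l=\Diamond\mu_0\wedge\Diamond\mu_l\wedge
\bigwedge_{1\leq l'\leq r,\ l'\neq l}\neg\Diamond\mu_{l'}.
\]
These formulas are mutually exclusive. In any model, we say that a world has label
$l$ if it satisfies $\lambda_l$.

Any labeling of the non-root worlds of a finite tree can be obtained in this way.
Give a world that is to have label $l$ two new successors, a dead end and the top of
a chain of height $l$. Such a world satisfies no $\mu_j$, so it receives exactly the
intended label. The root and the new worlds receive no label. Below, a \emph{tree
model} is a model of this form in which all variables are true at the root and false
elsewhere.

\medskip\noindent{\em The operators.}
For $\sigma\in\Omega$ and $i\in\{1,2\}$, let $\pi_i(\sigma)$ be $\sigma$ if
$\sigma\in\Gamma$, and the $i$th component of $\sigma$ otherwise. We extend $\pi_i$
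to words and to sets of words. Let $\to_\sigma$ be the relation on labels that
consists of
\begin{itemize}
\item $d\to_\sigma\delta(d,\sigma)$, for each state $d$,
\item $[i,\gamma]\to_\sigma[i,\pi_i(\sigma)]$, for $i\in\{1,2\}$ and
$\gamma\in\Gamma$, and
\item $g\to_\sigma g'$, for game labels $g$ and $g'$, if $\sigma\in\Gamma$ and
$g'\in C(\sigma)$.
\end{itemize}
Let $\m{game}$ be the disjunction of the $\lambda_g$ for the game labels $g$. Fix a
game label $g_0$ and a letter $\gamma_0\in\Gamma$. The set $S$ consists of $\wedge$,
a unary operator for each $\sigma\in\Omega$, a constant $\m{stop}$, and a binary
operator $\m{top}$:
\begin{align*}
\sigma(x)={}&\Bigl(\m{game}\to\bigvee_{e}\bigwedge_{a}\Diamond\lambda_{(e,a)}\Bigr)
\wedge\bigwedge_{l\to_\sigma l'}\bigl(\lambda_l\to\Box(\lambda_{l'}\to x)\bigr),\\
\m{stop}={}&\neg\m{game}\wedge\bigwedge_{d\text{ rejecting}}\neg\lambda_d\wedge
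\bigwedge_{i,\ \gamma\in\Gamma}
\bigl(\lambda_{[i,\gamma]}\to\Box\neg\lambda_{[i,\m{end}]}\bigr),\\
\m{top}(x,y)={}&\bigwedge_l\neg\lambda_l\wedge\Diamond\Bigl(
(\lambda_{g_0}\wedge x)\vee(\lambda_{d_1}\wedge\neg x)\vee
(\lambda_{d_2}\wedge\neg y)\\
&\hspace{8em}\vee\bigvee_i\bigl(\lambda_{[i,\gamma_0]}\wedge
(x\leftrightarrow\neg y)\bigr)\Bigr).
\end{align*}

Each $\sigma$ distributes over $\wedge$. So in polynomial time we can rewrite any
term as a conjunction of \emph{strands} $\sigma_1(\sigma_2(\cdots\sigma_n(z)\cdots))$,
$n\geq0$, where $z$ is $\m{stop}$, a variable, or a term that begins with $\m{top}$.
The \emph{word} of this strand is $\sigma_1\cdots\sigma_n$. The strand is
\emph{proper} if $z=\m{stop}$.

Consider a term $\m{top}(\phi,\psi)$. Let $X$ and $Y$ be the sets of words of the
strands of $\phi$ and $\psi$. Call the term \emph{genuine} if
\begin{enumerate}
\item all strands of $\phi$ and $\psi$ are proper, $X\subseteq\Gamma^*$, and $Y$ is
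contained in the graph of $\m{next}$, and
\item $\pi_1(Y)=X=\pi_2(Y)$.
\end{enumerate}
This can be checked in polynomial time. We will use the following observation, which
holds in every model. A proper strand with word $v$ is false at a world labeled
$[i,\gamma_0]$ if and only if some path from that world continues with copy labels of
index $i$ that spell $\pi_i(v)$ followed by $\m{end}$. We refer to this as~$(*)$.

\medskip\noindent{\em A term that is not genuine holds at the root of a tree model.}
Suppose that a strand of $\phi$ violates~(1). Attach to the root a path labeled with
the run of the automaton from $d_1$ on the word of that strand. The innermost term
$z$ is false at the last world of the path. This is because variables are false
there, terms beginning with $\m{top}$ are false at all labeled worlds, and $\m{stop}$
is false at rejecting states. Working backwards, we see that the strand is false at
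the first world, so $\lambda_{d_1}\wedge\neg\phi$ holds there. A violation by a
strand of $\psi$ is treated in the same way, using $d_2$.

Suppose that (1) holds but $X\neq\pi_i(Y)$. Take a word $v$ that lies in exactly one
of these two sets. Attach to the root a path that starts with $[i,\gamma_0]$ and then
spells $v$ followed by $\m{end}$. By~$(*)$, exactly one of $\phi$ and $\psi$ is false
at its first world.

\medskip\noindent{\em Genuine terms.}
If the term is genuine, then $\m{next}$ maps the finite set $X$ onto itself. So $X$
is a union of cycles. Let $B$ be the set of their inputs. We claim that the term is
satisfiable only if $B\subseteq A$, and that it holds at the root of a tree model if
$B\subseteq A$.

Take any model. By~(1), $\phi$ holds at all worlds labeled $d_1$, and $\psi$ holds at
all worlds labeled $d_2$. By~(2) and~$(*)$, $\phi$ and $\psi$ agree at all worlds
labeled $[i,\gamma_0]$. So the term can be satisfied only if $\phi$ holds at a world
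labeled $g_0$.

Such a world gives Eve a winning strategy for the patterns of the rows in $X$. She
maintains a current world that has a game label and satisfies the remaining part of
every strand whose pattern has matched the play so far. If there is no such strand,
she has won. Otherwise, none of the remaining parts is $\m{stop}$, since $\m{stop}$
is false at game labels. So there is a bit $e$ such that the current world has
successors labeled $(e,0)$ and $(e,1)$. Eve plays $e$. When Adam answers $a$, she
moves to a successor labeled $(e,a)$, and the boxes in the operators preserve the
invariant. No pattern is ever completed, and hence $B\subseteq A$.

Conversely, let $B\subseteq A$. Take the tree of plays that follow a winning strategy
for Eve, up to the length of the longest row in $X$. Label the empty play $g_0$, and
label every other play with its last pair of moves. Every play that is not of full
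length has the two successors that the operators require. No strand reaches
$\m{stop}$, since no pattern is completed. So $\phi$ holds at the empty play. Attach
this tree to a new root.

\medskip\noindent{\em The reductions.}
Rewrite a given set of terms as a conjunction of strands. At the root of a tree
model, the variables, $\m{stop}$, and all strands with a nonempty word are true. The
other strands are terms $\m{top}(\phi,\psi)$. Tree models for these terms can be
joined at a common root. So the set is satisfiable if and only if $B\subseteq A$ for
every genuine term among them. The sets $B$ can be listed in polynomial time.

In the other direction, given $x$, compute a cycle with input $x$. Let $\phi$ be the
conjunction of the proper strands for its rows, and let $\psi$ be the conjunction of
the proper strands for its pairs of consecutive rows, taken cyclically. Then
$\m{top}(\phi,\psi)$ is genuine with $B=\{x\}$. It is satisfiable if and only if
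$x\in A$.
\end{proof}

In particular, every level of the polynomial hierarchy has a Turing-complete problem
of the form $\SAT(\calL(S),\mathrm{K})$. Graph isomorphism and factoring are also
equivalent to problems of this form. The argument for Corollary~\ref{iff}, with true
quantified Boolean formulas in place of satisfiable formulas, gives our last result.

\begin{corollary}
Up to polynomial-time Turing equivalence, the K satisfiability problems for finite
sets of operators containing $\wedge$ are exactly the problems in PSPACE. Unless
$\mathrm{P}=\mathrm{PSPACE}$, it is undecidable whether a given set of operators has
its satisfiability problem in P.
\end{corollary}

We do not know whether sorts and reserved variables can be dispensed with for other
standard logics, such as S4 and S5.

\end{document}
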